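# Invariant Miller–Morita–Mumford numbers via generators of the bordism ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Church, Crossley and Giansiracusa determined which Miller–Morita–Mumford (MMM) numbers of a fibre bundle depend only on the bordism class of its total space. We give a short proof without Madsen–Tillmann spectra. Every MMM number vanishes on a bundle $A\times E\to A\times B$ with $\dim A>0$. This forces their near-primitivity condition once one knows which bordism classes are total spaces, and explicit generators of the bordism ring settle that question. Ebert's independence theorem is needed only to restate an equality of numbers as an equality of classes, and for even-dimensional fibres we reprove it from the same examples.

## 1. Statement and previous work

Cohomology has rational coefficients. Manifolds are smooth, closed and oriented unless stated otherwise, and need not be connected. A *$d$-bundle* is a smooth fibre bundle $\pi\colon E\to B$ of such manifolds with $d$-dimensional fibres. Its vertical tangent bundle is $T^vE$.

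Let $\mathscr C_d$ be the free graded-commutative $\mathbb Q$-algebra on $H^{>d}(BSO(d))$, with degrees lowered by $d$. The generator corresponding to $X$ is written $\widehat X$, and its value on a $d$-bundle is $\pi_!X(T^vE)$. For $Y\in H^*(BSO)$, define $\widehat Y$ by first restricting to $BSO(d)$. For $x\in\mathscr C_d$ put
$$x^\sharp(E\to B)=\int_B x .$$
Call $x$ *invariant* if this number depends only on the oriented bordism class of $E$.

Let $\Delta$ be the Whitney sum coproduct on $H^*(BSO)$. A class $Y$ of degree at least $d$ is *near-primitive of order $d$* if
$$\Delta Y-1\otimes Y\in H^*(BSO)\otimes H^{<d}(BSO).$$
For even $d$ put $K_d=0$. For odd $d$ let $K_d\subset\mathscr C_d$ be the ideal generated by the classes $\widehat{L_m}$ with $4m>d$, where $L_m$ is the Hirzebruch class of degree $4m$.

**Main Theorem** ([CCG, Theorem C]). *A class $x\in\mathscr C_d$ is invariant if and only if $x-\widehat Y\in K_d$ for some near-primitive $Y$ of order $d$.*

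Both conditions can be checked degree by degree. A nonzero constant satisfies neither: compare $S^d\to\mathrm{pt}$ with two copies of it. Also, $\mathscr C_d=\mathbb Q$ for $d\le1$. So from now on **$d\ge2$ and $x$ is homogeneous of degree $n>0$.**

### Previous proofs

Church, Farb and Thibault [CFT] proved that the odd MMM classes of surface bundles are invariant.

The proof of the Main Theorem in [CCG] factors both $x^\sharp$ and $[E]$ through $MSO_*(\Omega^\infty\mathbf{MTSO}(d))$. It solves the problem there using Thom spectra and a restriction lemma for near-primitives. It then returns to actual bundles through Ebert's algebraic independence theorem [E].

For even $d\ne4$, Galatius and Randal-Williams [GRW] proved a more general realisation theorem, using the same spectra and the stable homology of moduli spaces of manifolds. I know of no other proof.

### What is new

We separate the Main Theorem into two statements.

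**Theorem 1.** *The class $x$ is invariant if and only if $x^\sharp=\widehat Y^\sharp$ on all $d$-bundles, for some near-primitive $Y\in H^{n+d}(BSO)$ of order $d$.*

**Theorem 2** (Ebert [E, Theorem B], stated for numbers). *We have $x^\sharp=0$ on all $d$-bundles if and only if $x\in K_d$.*

The Main Theorem follows by applying Theorem 2 to $x-\widehat Y$.

The contribution is the direct proof of Theorem 1, for all $d$, in §§2–3. It uses no spectra, no classification or restriction lemma for near-primitives, and no independence theorem. A reader who quotes Theorem 2, as [CCG] does, can stop after §3.

In §4 we also prove Theorem 2 when $d$ is even, when $d=3$, and when $n\le d+1$. In these cases the whole Main Theorem rests only on the classical facts below.

For odd $d\ge5$ and $n>d+1$, I do not reprove Theorem 2 but quote its linear case from [E]. Section 5 records a problem in Ebert's argument for that case. It affects [CCG] equally and does not affect Theorem 1.

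### Classical facts used

Write $\Omega_j=\Omega_j^{SO}\otimes\mathbb Q$ and $y[M]=\int_My(TM)$. Let $s_m\in H^{4m}(BSO)$ be the $m$-th power sum in the Pontryagin roots. It is additive under Whitney sum and equals $e^{2m}$ on an oriented plane bundle with Euler class $e$.

* **(T1)** Pontryagin numbers identify $H^j(BSO)$ with the dual of $\Omega_j$, and $\Delta$ is dual to the cartesian product.
* **(T2)** Any sequence of manifolds $Z_m^{4m}$ with $s_m[Z_m]\ne0$ freely generates the algebra $\Omega_*$.
* **(T3)** The rational homology of a space is spanned by images of fundamental classes of manifolds.

These are Thom's theorems [T]; see also [MS, §§16, 18]. We also use the signature theorem $\sigma(M^{4m})=L_m[M]$ and Novikov additivity of the signature [AS, §7].

## 2. Proof of Theorem 1

The geometric input is the following proposition, proved in §3.

**Proposition 3.** *Let $j\ge d$.*

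*(a) If $d$ is even, the total spaces of $d$-bundles span $\Omega_j$.*

*(b) If $d$ is odd, every $d$-bundle has $\sigma(E)=0$, and all classes in $K_d$ vanish on it.*

*(c) If $d\ge5$ is odd, the total spaces of $d$-bundles span $\ker(\sigma\colon\Omega_j\to\mathbb Q)$.*

**Sufficiency.** Let $Y\in H^{n+d}(BSO)$ be near-primitive of order $d$, and let $\dim B=n$. Since $TE\cong\pi^*TB\oplus T^vE$, we have
$$Y(TE)=Y(T^vE)+\sum\pi^*Y'(TB)\,Y''(T^vE)$$
with $|Y''|<d$. Then $|Y'|>n$, so $Y'(TB)=0$. Hence, as in [CCG],
$$\widehat Y^\sharp(E\to B)=Y[E].\tag{1}$$

**Necessity.** Let $x$ be invariant. The classes of total spaces form a subgroup of $\Omega^{SO}_{n+d}$, on which $x^\sharp$ defines a homomorphism to $\mathbb Q$. Extend it to the whole group. By (T1), there is $y\in H^{n+d}(BSO)$ with $x^\sharp(E\to B)=y[E]$ for every $d$-bundle. If $4\nmid n+d$ then $y=0$ and we take $Y=0$. So let $n+d=4m$.

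Suppose $\dim A>0$ and $\dim A+\dim B=n$. The $d$-bundle $A\times E\to A\times B$ is pulled back from $B$, and $H^n(B)=0$. Therefore
$$y[A\times E]=0.\tag{2}$$
On the other hand, by (T1), a class $Y\in H^{4m}(BSO)$ is near-primitive of order $d$ exactly when
$$Y[A\cdot C]=0\quad\text{for all }A\in\Omega_{4a},\ C\in\Omega_{4c}\text{ with }a>0,\ 4c\ge d,\ a+c=m.\tag{3}$$

*Case 1: $d$ is even.* By (2) and Proposition 3(a), $Y=y$ satisfies (3). Then $x^\sharp=\widehat Y^\sharp$ by (1).

*Case 2: $d\ge5$ is odd.* Put $P=[\mathbb{CP}^2]$ and $Y=y-y[P^m]L_m$, so that $Y[P^m]=0$. By Proposition 3(b), $Y$ and $y$ agree on total spaces. So (2) and Proposition 3(c) give (3) whenever $\sigma(C)=0$. For general $C$, write
$$A\cdot C=A\cdot\bigl(C-\sigma(C)P^c\bigr)+\sigma(C)\,P\cdot\bigl(AP^{c-1}-\sigma(A)P^{m-1}\bigr)+\sigma(A)\sigma(C)P^m .$$
Both bracketed classes have signature zero and dimension at least $d$, so $Y$ kills all three terms. Thus $Y$ is near-primitive, and $x^\sharp=\widehat Y^\sharp$ by (1).

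*Case 3: $d=3$.* Here $H^*(BSO(3))=\mathbb Q[p_1]$. The class $L_k$ restricts to $2^{2k}B_{2k}\,p_1^k/(2k)!$, and the Bernoulli number $B_{2k}$ is nonzero. So $x\in K_3$, and $x^\sharp=0$ by Proposition 3(b). Take $Y=0$. ∎

## 3. Proof of Proposition 3

### (a) A tower of surface bundles

We use the branched covering construction of Kodaira and Atiyah [K, A], iterated as by Miller and Morita [Mi, Mo]. Taking all covers of a type without automorphisms makes the construction canonical. This device appears in the Kodaira–Parshin families of [LV].

**Lemma 4.** *There are $2$-bundles $\cdots\to Q_2\to Q_1\to Q_0=\mathrm{pt}$ whose vertical Euler classes $e_k\in H^2(Q_k)$ satisfy $\int_{Q_k}e_k^k\ne0$.*

*Proof.* Let $Q_1$ be a surface of genus $2$. Suppose $Q_k\to Q_{k-1}$ has been built, and that all components of its fibres have the same genus $g\ge2$.

Let $W$ be the space of pairs $(a,b)$ of points of $Q_k$ lying in the same component of a fibre. The first projection $W\to Q_k$ is a bundle whose fibre $F$ is a connected surface of genus $g$. The diagonal $D\subset W$ is a section.

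Consider the three-sheeted coverings of $F\setminus\{a\}$ whose monodromy group is $\mathfrak S_3$ and whose monodromy around $a$ is a $3$-cycle. Such coverings exist. Indeed, the fundamental group is free on $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$, and the loop around $a$ is $\prod[\alpha_i,\beta_i]$. Send $\alpha_1,\beta_1$ to distinct transpositions and the other generators to the identity.

These coverings form a finite number $q$ of isomorphism classes. None has a nontrivial automorphism, because $\mathfrak S_3$ has trivial centre. The disjoint union of one covering from each class is therefore determined by $(F,a)$ up to *unique* isomorphism. So these unions, formed in local trivialisations of $(W,D)$, glue to a $3q$-sheeted covering of $W\setminus D$.

Filling in the punctures gives a $2$-bundle $Q_{k+1}\to Q_k$ whose fibre components have genus $3g-1$. It comes with a fibrewise branched covering $f\colon Q_{k+1}\to W$ of degree $3q$, modelled on $z\mapsto z^3$ normal to $R=f^{-1}(D)$.

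Let $e$ be the vertical Euler class of $W\to Q_k$, and let $\delta$ and $\rho$ be the Poincaré duals of $D$ and $R$. The vertical derivative of $f$ vanishes to order two along $R$ and is invertible elsewhere, and $f^*\delta=3\rho$. Hence
$$e_{k+1}=f^*e-2\rho=f^*\bigl(e-\tfrac23\delta\bigr).$$
The class $e$ is the pullback of $e_k$ under the second projection, so $e^{k+1}=0$ because $\dim Q_k=2k$. Both $e$ and $\delta$ restrict to $e_k$ on $D\cong Q_k$. Thus $\int_W\delta^ie^{k+1-i}=\int_{Q_k}e_k^k$ for $1\le i\le k+1$. The binomial theorem gives
$$\int_{Q_{k+1}}e_{k+1}^{k+1}=3q\,\bigl(3^{-k-1}-1\bigr)\int_{Q_k}e_k^k\ne0.\qquad∎$$

Put $N_m=Q_{2m}$. Since $s_m$ is additive and $H^{4m}(Q_{2m-1})=0$, we get $s_m[N_m]=\int e_{2m}^{2m}\ne0$. By (T2), products of the $N_m$ span $\Omega_*$.

Projecting down the tower fibres $N_m$ with any even fibre dimension from $0$ to $4m$. So a product of the $N_m$ fibres with any even fibre dimension up to its own dimension. This proves (a).

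### (b) The signature

This part is known [Me, E], and we include a short proof. We may assume $4\mid\dim E$, so that $\dim B=2k+1$.

A self-indexing Morse function splits $B$ along a closed hypersurface into two pieces $B_1,B_2$, each homotopy equivalent to a complex $S_i$ of dimension at most $k$. By general position there are two homotopy equivalences $S_i\to\operatorname{int}B_i$ with disjoint images. By homotopy lifting, any two homology classes of $\pi^{-1}(B_i)$ have representatives lying over these disjoint images. So the intersection form of $\pi^{-1}(B_i)$ is zero. Novikov additivity gives $\sigma(E)=0$.

We now show by induction on $m$ that $\pi_!L_m(T^vE)=0$ for all $d$-bundles. This is clear if $4m<d$. Otherwise, by (T3) and naturality, it suffices to integrate over bases of dimension $4m-d$. For these,
$$0=\sigma(E)=\sum_{i\le m}\int_BL_{m-i}(TB)\,\pi_!L_i(T^vE)=\int_B\pi_!L_m(T^vE),$$
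where the last equality is the induction hypothesis. This proves (b).

### (c) Projective planes over tori

It is known that $\mathbb{CP}^2$-bundles generate the bordism ring [F], and moving circles from the base into the fibre is an idea used in [E]. Taking a torus as base combines the two.

Choose a complex line bundle $\eta$ on $T^{4m-4}$ whose first Chern class $t$ satisfies $\int t^{2m-2}\ne0$. Put $M_m=\mathbb P(\eta\oplus\mathbb C^2)$, so that $M_1=\mathbb{CP}^2$, and let $h=c_1(\mathcal O(1))$.

The bundle $T^vM_m\oplus\mathbb C$ has Chern roots $h,h,h+t$, and $h^2(h+t)=0$. This relation gives
$$h^{2m}=t^{2m-2}h^2,\qquad (h+t)^{2m}=(h+t)\bigl(t^{2m-1}+(2m-1)t^{2m-2}h\bigr).$$
Fibre integration extracts the coefficient of $h^2$, and the torus is parallelisable. Therefore
$$s_m[M_m]=\int_{M_m}\bigl(2h^{2m}+(h+t)^{2m}\bigr)=(2m+1)\int t^{2m-2}\ne0 .$$
By (T2), the products $M_\lambda=\prod_i M_{\lambda_i}$, over partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $m$, form a basis of $\Omega_{4m}$.

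Composing with coordinate projections of the torus fibres $M_i$ with any fibre dimension in $[4,4i]$. The identity map gives fibre dimension $0$.

Suppose $\lambda_1\ge2$. The first factor of $M_\lambda$ allows every fibre dimension in $[4,4\lambda_1]\supseteq[4,8]$. The other factors together allow every multiple of $4$ from $0$ to $4(m-\lambda_1)$. So $M_\lambda$ is the total space of a $d$-bundle for every $d\in[4,4m]$.

Thus every basis element except $(\mathbb{CP}^2)^m$ is a total space. These elements span a hyperplane of $\Omega_{4m}$, which by (b) is $\ker\sigma$. This proves (c), and completes the proof of Theorem 1. ∎

## 4. Theorem 2 from the same examples

Classes in $K_d$ have zero numbers by Proposition 3(b). For the converse we begin with the linear case, which is [E, Theorem A] stated for numbers using (T3):

> **(L)** If $n>0$, $X\in H^{n+d}(BSO(d))$ and $\widehat X^\sharp=0$ on all $d$-bundles, then $\widehat X\in K_d$.

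For $d=3$ this is trivial, by Case 3 of §2. For odd $d\ge5$ and $n>d+1$ we quote it. The next lemma covers all other cases.

**Lemma 5.** *Statement (L) holds if $d$ is even, and also if $d\ge5$ is odd and $n\le d+1$.*

*Proof.* Let $r=\lfloor d/2\rfloor$. If $d$ is even, we first remove the Euler class as in [E]. Write $X=X_0+eX_1$ with $X_0,X_1\in\mathbb Q[p_1,\dots,p_r]=H^*(BSO(d+1))$. On the sphere bundle of an oriented vector bundle $\xi$ of rank $d+1$, we have $\widehat X=2X_1(\xi)$. So $X_1=0$ by (T3).

In either parity, $X$ is now a symmetric polynomial in $r$ Pontryagin roots, and we may assume $n+d=4m$. For a partition $\lambda$ of $m$ put $s_\lambda=\prod_is_{\lambda_i}$. This is a positive multiple of the monomial symmetric function of type $\lambda$, plus monomial symmetric functions with fewer parts. So we can write $X=\sum c_\lambda s_\lambda$, summed over partitions with at most $r$ parts.

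If $d$ is odd, then $n\le d+1$ gives $m\le r$. The coefficient of $s_1^m$ in $L_m$ is $1/(3^mm!)$. After subtracting a multiple of $L_m$, we may therefore assume that every $\lambda$ occurring in $X$ has $\lambda_1\ge2$, and so has at most $r-1$ parts.

Suppose $X\ne0$. Choose $\lambda$ with $c_\lambda\ne0$ and with the largest number $\ell$ of parts. Put $Z_i=N_{\lambda_i}$, except that $Z_1=M_{\lambda_1}$ if $d$ is odd.

Fibre each $Z_i$ as in §3, with positive fibre dimensions adding up to $d$. This is possible because $2\ell\le d<4m$ for even $d$, and $5+2(\ell-1)\le d<4m$ for odd $d$. The base of $Z_i$ has dimension less than $4\lambda_i$, so
$$\int_{Z_i}s_{\lambda_i}(T^vZ_i)=s_{\lambda_i}[Z_i]\ne0 .$$

On the product $d$-bundle $Z=\prod Z_i$ we have $s_\mu(T^vZ)=\prod_j\sum_is_{\mu_j}(T^vZ_i)$. A term in this expansion can have nonzero integral only if each $Z_i$ receives degree $4\lambda_i$. When $\mu$ has at most $\ell$ parts, this forces $\mu=\lambda$. So $\widehat X^\sharp(Z)$ is a nonzero multiple of $c_\lambda\prod_is_{\lambda_i}[Z_i]$, a contradiction. ∎

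**Lemma 6.** *If (L) holds in degrees at most $n$, then Theorem 2 holds in degree $n$.*

*Proof.* The algebra $\mathscr C_d/K_d$ is free graded-commutative on the image $V$ of the space of generators. A $d$-bundle over a base of dimension $j$ gives a linear functional on $V^j$. By (L), these functionals span the dual of $V^j$ for $0<j\le n$.

Suppose $x\notin K_d$, and let $x_\ell\ne0$ be its component of greatest word length $\ell$ in $\mathscr C_d/K_d$. Take $d$-bundles over $B_1,\dots,B_\ell$, of positive dimensions adding up to $n$, with functionals $\phi_1,\dots,\phi_\ell$. Pull them back to $\prod B_i$ and form their fibrewise disjoint union.

On this bundle, each $v\in V$ is the sum of the pullbacks of its values over the $B_i$. A word of length less than $\ell$ integrates to zero, since each term of its expansion misses some $B_i$. Hence
$$x^\sharp=\pm(\phi_1\otimes\cdots\otimes\phi_\ell)(\operatorname{Sym}x_\ell),$$
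where $\operatorname{Sym}(v_1\cdots v_\ell)=\sum_{\tau\in\mathfrak S_\ell}\pm v_{\tau(1)}\otimes\cdots\otimes v_{\tau(\ell)}$, with Koszul signs.

The map $\operatorname{Sym}$ is injective, because following it by multiplication gives $\ell!$ times the identity. So some choice of bundles gives $x^\sharp\ne0$. ∎

## 5. A caveat about the quoted case

Beyond the classical facts of §1, the only result quoted is (L) for odd $d\ge5$ and $n>d+1$. It is published as [E, Theorem A(2)], but there is a problem with its proof in the arXiv version, which is the version I have read.

That proof begins an induction at $d=5$ with the assertion that fibre integration for the universal $\mathbb{CP}^2$-bundle,
$$\mathbb Q[p_1,p_2]^{4m}\longrightarrow H^{4m-4}(BSU(3)),$$
has one-dimensional kernel for all $m\ge2$. For $m=6$ the source has dimension $4$ and the target has dimension $2$, so the assertion fails. Baraglia [B, §1] exhibits the additional kernel element $4p_1^4p_2-41p_1^2p_2^2+100p_2^3$. This is not a counterexample to (L), since other bundles may detect the class, but I have not repaired the step.

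Any proof of the Main Theorem in the form stated in [CCG] must either quote or establish (L). Indeed, if $\widehat X^\sharp=0$, then $\widehat X$ vanishes on all bundles by (T3). Every product $\widehat X\widehat{X'}$ is then invariant, so by the Main Theorem it is linear modulo $K_d$. For odd $d\ge5$ the space $V$ is infinite-dimensional, and this forces $\widehat X\in K_d$.

The classification of invariant characteristic *numbers*, Theorem 1, is independent of this issue in every dimension. So is the full Main Theorem when $d$ is even, when $d\le3$, or when $n\le d+1$.
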